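\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand\thetheorema{\Alph{theorema}}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{rema*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\Hom}{\mathcal{H}om}
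\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Local freeness of Hodge sheaves without complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article deals with the sheaves $R^qf_*\Omega^p$ of a flat proper family whose special fibre has higher Du Bois singularities. We first remove the local complete intersection hypothesis from the local freeness theorem of Friedman and Laza, over an arbitrary base. We then prove local freeness for reflexive differentials when the fibre is $m$-rational, or $m$-Du Bois with a depth condition. For projective smoothings, with singular locus of codimension at least $m+3$, this condition is shown to be necessary for reflexive differentials to commute with base change. As an application we express the criterion for isolated singularities in terms of the mixed Hodge structure of the link.
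\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

We extend the theorem of R.~Friedman and R.~Laza in \cite{FL}, on the \emph{local freeness} of Hodge sheaves, to families whose fibres are not local complete intersections.

\section*{Hodge numbers in singular families}

The degeneration of a smooth plane cubic to a nodal cubic $X$ shows that Hodge numbers can jump in a flat proper family. We have
\[
\dim\gr_F^0H^1(X,\C)=1,\qquad \dim\gr_F^1H^1(X,\C)=0,
\]
while both numbers are equal to $1$ for the smooth fibres. The first one is preserved for a general reason. By the work of Ph.~Du Bois and P.~Jarraud (\cite{DBJ}, \cite{DB}), the sheaves $R^qf_*\cO_\cX$ of a flat proper family $f:\cX\to S$ are locally free near any fibre with Du Bois singularities. In \cite{KK} J.~Koll\'ar and S.~Kov\'acs show that log canonical singularities are Du Bois, and that a projective Du Bois limit of Cohen--Macaulay varieties is Cohen--Macaulay.

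To control the other Hodge numbers one needs conditions on the higher graded pieces $\uO^p_X$ of the Du Bois complex. A reduced scheme $X$ is \emph{strictly $m$-Du Bois} if
\[
\Omega^p_X\xrightarrow{\ \sim\ }\uO^p_X\qquad\text{for } 0\le p\le m.
\]
This condition was studied for hypersurfaces in \cite{MOPW} and \cite{JKSY}, and for local complete intersections in \cite{MP}. R.~Friedman and R.~Laza prove that if a fibre of $f$ is a strictly $m$-Du Bois \emph{local complete intersection}, then near this fibre the sheaves $R^qf_*\Omega^p_{\cX/S}$ are locally free and commute with base change, for $p\le m$. Their base $S$ is arbitrary, and the case of a non-reduced base is the one needed in deformation theory.

K\"ahler differentials are often badly behaved outside complete intersections. For this reason W.~Shen, S.~Venkatesh and A.~D.~Vo introduce in \cite{SVV} the notions of \emph{$m$-Du Bois} and \emph{$m$-rational} singularities, for which $\uO^p_X$ is the sheaf $\Omega^{[p]}_X$ of reflexive differentials when $p\le m$. The definitions are recalled in the appendix.

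\section*{Aim of the article}

These results lead to the following question.

\begin{ques*}
Does the local freeness theorem hold, over an arbitrary base, for higher Du Bois fibres which are not local complete intersections?
\end{ques*}

The question is recorded as open by H.~Ning in \cite{Ning}, who treats strictly $m$-Du Bois fibres in families over a smooth curve by means of a relative Du Bois complex. D.~Kassabova and H.~Ning \cite{KN} extend the base change theorem for this complex to smooth bases of any dimension, and B.~Dirks \cite{Dirks} constructs such a complex with mixed Hodge modules. These constructions all need a smooth base.

We use two arguments, neither of which involves a relative Du Bois complex. The first one lifts the sheaves $\uO^p_X$ themselves to the family. Such a lifting is automatically flat, because these sheaves have no torsion. This replaces the flatness theorem for complete intersections in \cite{FL}. The argument of Du Bois and Jarraud, in the form given to it in \cite{FL}, can then be applied.

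The second one applies the same method to a hypersurface section and to the cohomology relative to it. It carries the Lefschetz theorem from the smooth fibres to the singular one, and this shows which singularities admit a lifting in a smoothing. For $m=0$ it gives back the theorem of \cite{KK} on limits of smooth varieties.

\subsection*{Local freeness and its converse}

In the following statements $f:\cX\to S$ is a flat proper morphism of schemes of finite type over $\C$. The base may be singular or non-reduced. We fix $s\in S$, and we write $X$ for the fibre over $s$ and $Z$ for its singular locus.

In Part \ref{part1} we answer the question positively for the strict notion.

\begin{theorema}[Corollary \ref{strict}]\label{A}
Suppose that $X$ is strictly $m$-Du Bois. Then, over a neighbourhood of $s$ and for all $p\le m$ and all $q$, the sheaf $\Omega^p_{\cX/S}$ is flat over $S$, and $R^qf_*\Omega^p_{\cX/S}$ is locally free and commutes with arbitrary base change.
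\end{theorema}

We then turn to the notions of \cite{SVV}.

\begin{theorema}[Theorem \ref{reflexive} and Lemma \ref{rational}]\label{B}
Let $m\ge1$. Suppose that $X$ is $m$-rational, or more generally that $X$ is $m$-Du Bois and $\depth_Z\Omega^{[p]}_X\ge3$ for $1\le p\le m$. Then, over a neighbourhood of $s$ and for all $p\le m$ and all $q$:
\begin{enumerate}
\item $\Omega^{[p]}_{\cX/S}$ is flat over $S$ and commutes with arbitrary base change,
\item $R^qf_*\Omega^{[p]}_{\cX/S}$ is locally free of rank $\dim\gr^p_FH^{p+q}(X,\C)$ and commutes with arbitrary base change.
\end{enumerate}
\end{theorema}

The depth condition cannot be dropped (Example \ref{flag}). In Part \ref{part2} we show that it is the exact obstruction in a smoothing. We call $f$ a \emph{projective smoothing} of $X$ if $\cX$ is closed in some $\PP^r\times S$ and $s$ lies in the closure of the set of points with smooth fibre.

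\begin{theorema}[Theorem \ref{criterion}]\label{C}
Let $m\ge 1$ and let $X$ be $m$-Du Bois of dimension $n$, with $\codim Z\ge m+3$. For a projective smoothing $f$ of $X$, the following statements are equivalent:
\begin{enumerate}
\item $\Omega^{[p]}_{\cX/S}|_X\to\Omega^{[p]}_X$ is an isomorphism for $p\le m$,
\item $\depth_Z\Omega^{[p]}_X\ge3$ for $1\le p\le m$,
\item $\depth_x\Omega^{[p]}_X\ge n-p$ for $p\le m$ and every closed point $x$.
\end{enumerate}
\end{theorema}

Thus (1) does not depend on the smoothing. The depth conditions in (3) are of the kind studied by Q.~Chen, B.~Dirks and S.~Olano in \cite{CDO}. As an application we obtain a criterion in terms of links.

\begin{theorema}[Theorem \ref{link}]\label{D}
Let $m\ge 1$ and let $X$ be $m$-Du Bois of dimension $n\ge m+3$, with isolated singularities. The depth condition of Theorem \ref{B} holds if and only if every link $L_x$ satisfies
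\[
\gr_F^pH^{p+1}(L_x,\C)=0\qquad\text{for }1\le p\le m.
\]
If this holds and $X$ has a projective smoothing, then $\gr_F^pH^i(L_x,\C)=0$ for all $p\le m$ and all $0<i\le n-2$.
\end{theorema}

\begin{rema*}
An $m$-Du Bois variety has $\codim Z\ge 2m+1$, so the codimension hypothesis of Theorem \ref{C} is automatic for $m\ge2$. For $m=1$ and $\codim Z=3$ we only have the sufficient conditions of Theorems \ref{A} and \ref{B}. We also do not claim that some global Hodge number must jump whenever the conditions of Theorem \ref{C} fail.
\end{rema*}

\section*{Notation}

\subsubsection*{Families}
Schemes are separated and of finite type over $\C$, and points are closed. Throughout the article:
\begin{itemize}
\item $f:\cX\to S$ is a flat morphism and $s\in S$ is a point with ideal $\fm$,
\item the fibre $X=\cX_s$ is reduced, and $Z$ is its singular locus,
\item $j:U\hookrightarrow\cX$ is the open set where $f$ is smooth, so that $U\cap X=X\setminus Z$.
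\end{itemize}

\subsubsection*{Sheaves}
We will use:
\begin{itemize}
\item $\uO^p_X$, the graded pieces of the Du Bois complex, and $\tO^p_X:=\mathscr{H}^0\uO^p_X$,
\item $\Omega^{[p]}_{\cX/S}:=j_*\Omega^p_{U/S}$ when the fibres are normal, and likewise $\Omega^{[p]}_X$,
\item $\cF^{\le p}:=(\cF^0\to\dots\to\cF^p)$, the truncation of a complex $\cF^\bullet$ starting in degree $0$.
\end{itemize}
A coherent sheaf on $X$ is \emph{torsion free} if it has no non-zero local section vanishing on a dense open set. We say that $X$ is \emph{pre-$m$-Du Bois} if $\tO^p_X\simeq\uO^p_X$ for $p\le m$.

\subsubsection*{Cohomology}
The groups $H^i(X,\C)$ are taken in the analytic topology, and $F^\bullet$ is the Hodge filtration of \cite{Del}.

\part{Local freeness}\label{part1}

In this part we prove Theorems \ref{A} and \ref{B}. We begin with a statement which covers K\"ahler and reflexive differentials at the same time. We then check its hypothesis in each of the two cases.

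\section{Liftings of the Du Bois complex}

Here we say what it means to lift the first pieces of the Du Bois complex of $X$ to the family, and we show that a lifting is flat.

\begin{defi}\label{lifting}
Let $X$ be pre-$m$-Du Bois. An \emph{$m$-lifting} is a sheaf of graded-commutative differential graded $f^{-1}\cO_S$-algebras $\cF^\bullet=(\cF^0\to\dots\to\cF^m)$ on a neighbourhood of $X$, with a morphism of such algebras $\iota:\Omega^{\le m}_{\cX/S}\to\cF^\bullet$, satisfying:
\begin{enumerate}
\item $\iota$ is an isomorphism in degree $0$, and each $\cF^p$ is a coherent $\cO_\cX$-module,
\item $\iota$ is an isomorphism on $U$,
\item there is an isomorphism of differential graded algebras $\cF^\bullet/\fm\cF^\bullet\simeq\tO^{\le m}_X$ which is compatible with the morphisms from $\Omega_X^{\le m}$.
\end{enumerate}
\end{defi}

\begin{rema}\label{pullback}
The smooth locus of a flat morphism commutes with base change. Hence the pull-back of an $m$-lifting by a morphism of pointed schemes $(T,t)\to(S,s)$ is an $m$-lifting.
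\end{rema}

\begin{prop}\label{flat}
The sheaves $\cF^p$ of an $m$-lifting are flat over $S$ in a neighbourhood of $X$.
\end{prop}

\begin{proof}
By the local criterion of flatness \cite[Theorem 22.3]{Mat}, the sheaf $\cF^p$ is flat at the points of $X$ if the surjections
\[
\fm^N/\fm^{N+1}\otimes_\C\cF^p/\fm\cF^p\longrightarrow\fm^N\cF^p/\fm^{N+1}\cF^p
\]
are injective for all $N$. They are injective on $X\setminus Z$, because $\cF^p$ is locally free on $U$. This open set is dense, since $X$ is reduced. The source is a direct sum of copies of $\tO^p_X$, which is torsion free by Proposition \ref{DBfacts}. So the kernel is zero. Finally, flatness is an open condition.
\end{proof}

\section{Direct image}

In this section $f$ is proper and $\cF^\bullet$ is an $m$-lifting. After shrinking $S$ we may assume that $S$ is affine, and that the $\cF^p$ are defined and flat on all of $\cX$.

Let $\cG^\bullet$ be a bounded complex of $S$-flat coherent sheaves on $\cX$ whose differentials are $f^{-1}\cO_S$-linear. Its \v{C}ech complex for a finite affine cover is a bounded complex of flat modules with finitely generated cohomology. Thus $Rf_*\cG^\bullet$ is a perfect complex, and its formation commutes with derived base change.

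\begin{lemm}\label{algebra}
Let $K$ be a perfect complex on $S$. Suppose that
\[
H^i(K\otimes^L\cO_S/\fm^N)\longrightarrow H^i(K\otimes^L\cO_S/\fm)
\]
is surjective for all $i$ and all $N\ge1$. Then near $s$ the sheaves $\mathscr{H}^iK$ are locally free and commute with arbitrary base change.
\end{lemm}

\begin{proof}
Near $s$ we represent $K$ by a bounded complex of finite free modules whose differential vanishes modulo $\fm$. The hypothesis says that the cocycles of $K^i/\fm^NK^i$ surject onto $K^i/\fm K^i$. By Nakayama's lemma they generate $K^i/\fm^NK^i$, so the differential vanishes modulo $\fm^N$. This holds for all $N$. By Krull's intersection theorem the differential is zero near $s$.
\end{proof}

\begin{theo}\label{main}
For all $p\le m$ and all $q$, the sheaf $R^qf_*\cF^p$ is locally free near $s$ and commutes with arbitrary base change. Its fibre at $s$ is $\gr^p_FH^{p+q}(X,\C)$.
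\end{theo}

\begin{proof}
We set $K_p:=Rf_*\cF^{\le p}$ and $K_{-1}:=0$. Since $X$ is pre-$m$-Du Bois, Proposition \ref{DBfacts} gives
\begin{equation}\label{special}
H^i(K_p\otimes^L\cO_S/\fm)=\mathbb{H}^i(X,\tO_X^{\le p})=H^i(X,\C)/F^{p+1}.
\end{equation}

The differential of $\cF^\bullet$ satisfies the Leibniz rule, so it extends to the analytifications. By GAGA, applied to each term of the complex,
\[
H^i(K_p\otimes^L\cO_S/\fm^N)=\mathbb{H}^i\big(X^{an},(\cF^{\le p}/\fm^N\cF^{\le p})^{an}\big).
\]
The constant functions define morphisms of complexes $\C_X\to(\cF^{\le p}/\fm^N\cF^{\le p})^{an}$, which are compatible as $N$ varies. We get a factorisation
\[
H^i(X,\C)\longrightarrow H^i(K_p\otimes^L\cO_S/\fm^N)\longrightarrow H^i(K_p\otimes^L\cO_S/\fm)
\]
of the projection onto \eqref{special}. The second arrow is therefore surjective. By Lemma \ref{algebra}, $\mathscr{H}^iK_p$ is locally free near $s$, with fibre $H^i(X,\C)/F^{p+1}$.

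The morphism $\mathscr{H}^iK_p\to\mathscr{H}^iK_{p-1}$ is surjective on the fibres at $s$, hence surjective near $s$. So the long exact sequence of $0\to\cF^p[-p]\to\cF^{\le p}\to\cF^{\le p-1}\to0$ breaks into short exact sequences
\[
0\longrightarrow R^qf_*\cF^p\longrightarrow\mathscr{H}^{p+q}K_p\longrightarrow\mathscr{H}^{p+q}K_{p-1}\longrightarrow0.
\]
It follows that $R^qf_*\cF^p$ is locally free, with the announced fibre. The perfect complex $Rf_*\cF^p$ now has locally free cohomology sheaves. It is locally their shifted direct sum, so they commute with arbitrary base change.
\end{proof}

\section{K\"ahler and reflexive differentials}

We now exhibit liftings. For K\"ahler differentials there is nothing to construct.

\begin{coro}\label{strict}
Let $f$ be proper and let $X$ be strictly $m$-Du Bois. Over a neighbourhood of $s$, for $p\le m$, the sheaf $\Omega^p_{\cX/S}$ is flat over $S$, and each $R^qf_*\Omega^p_{\cX/S}$ is locally free and commutes with arbitrary base change.
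\end{coro}

\begin{proof}
We have $\Omega^p_{\cX/S}/\fm\Omega^p_{\cX/S}=\Omega^p_X=\tO^p_X$ for $p\le m$. Hence $\Omega^{\le m}_{\cX/S}$ is an $m$-lifting, and we apply Proposition \ref{flat} and Theorem \ref{main}.
\end{proof}

For the rest of the section $X$ is normal. After shrinking $\cX$ around $X$, all the fibres are normal \cite[12.1.6]{EGA}. The structure sheaf of each fibre then has depth at least $2$ along its singular locus. By flatness we get $j_*\cO_{U_T}=\cO_{\cX_T}$ for every $S$-scheme $T$. We put $\cE:=\Hom(\Omega^p_{\cX/S},\cO_\cX)$. By adjunction,
\begin{equation}\label{hom}
\Omega^{[p]}_{\cX_T/T}=\Hom(\cE_T,\cO_{\cX_T}).
\end{equation}
In particular this sheaf is coherent.

The next statement is an instance of a known flatness criterion (see \cite{Kol}). We include a proof.

\begin{prop}\label{depththree}
Suppose that $\depth_Z\Omega^{[p]}_X\ge3$. Then, in a neighbourhood of $X$, the sheaf $\Omega^{[p]}_{\cX/S}$ is flat over $S$ and commutes with arbitrary base change.
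\end{prop}

\begin{proof}
We may assume that $\cX=\operatorname{Spec}B$ and that $S$ is affine. Dualising a presentation of $\cE$ gives a map $\varphi:B^b\to B^a$. By \eqref{hom}, the module of sections of $\Omega^{[p]}_{\cX_T/T}$ is the kernel of $\varphi_T$ for every affine $T$. Let $M$ be the kernel of $\varphi$ and let $M_N$ be the kernel of $\varphi$ modulo $\fm^N$. Thus
\[
M_N=H^0(U,\Omega^p_{U/S}/\fm^N\Omega^p_{U/S}).
\]
The depth hypothesis gives $H^1(X\setminus Z,\Omega^p_X)=H^2_Z(X,\Omega^{[p]}_X)=0$. The kernel of $\Omega^p_{U/S}/\fm^{N+1}\to\Omega^p_{U/S}/\fm^N$ is a direct sum of copies of $\Omega^p_{X\setminus Z}$. Hence every map $M_{N+1}\to M_N$ is surjective.

By the Artin--Rees lemma there is an $N$ with $\fm^NB^a\cap\varphi(B^b)\subset\varphi(\fm B^b)$. An element of $M_1$ lifts to $M_N$, that is, to some $v\in B^b$ with $\varphi(v)\in\fm^NB^a$. Subtracting an element of $\fm B^b$ from $v$, we may arrange that $\varphi(v)=0$. So $M\to M_1$ is surjective.

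Let $Q$ be the cokernel of $\varphi$. Since $B$ is flat over $S$, the cokernel of $M\to M_1$ is $\operatorname{Tor}_1^{\cO_S}(Q,\cO_S/\fm)$. This group is therefore zero, and $Q$ is flat over $S$ near $X$ by the local criterion. On this neighbourhood the exact sequence
\[
0\to M\to B^b\to B^a\to Q\to0
\]
shows that $M$ is flat, and the sequence remains exact after any base change.
\end{proof}

\begin{theo}\label{reflexive}
Let $m\ge1$, let $f$ be proper, and let $X$ be $m$-Du Bois with $\depth_Z\Omega_X^{[p]}\ge3$ for $1\le p\le m$. Then conclusions (1) and (2) of Theorem \ref{B} hold.
\end{theo}

\begin{proof}
We have $\Omega^{[0]}_{\cX/S}=\cO_\cX$, and Proposition \ref{depththree} gives (1) for $1\le p\le m$. The complex $j_*\Omega^{\le m}_{U/S}$ is a differential graded algebra with coherent terms. By (1), its reduction modulo $\fm$ is $j_*\Omega^{\le m}_{X\setminus Z}$, and this is $\tO^{\le m}_X$ because $X$ is $m$-Du Bois. So it is an $m$-lifting, and (2) follows from Theorem \ref{main}.
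\end{proof}

\begin{lemm}\label{rational}
Let $m\ge1$. An $m$-rational variety satisfies the hypotheses on $X$ in Theorem \ref{reflexive}.
\end{lemm}

\begin{proof}
By Proposition \ref{SVVfacts}, $X$ is $m$-Du Bois. Let $n=\dim X$ and $p\le m$. By definition,
\[
\mathcal{D}^p:=R\Hom(\uO_X^{n-p},\omega_X^\bullet)[-n]
\]
is a sheaf, and it restricts to $\Omega^p_X$ on $X\setminus Z$. Its Grothendieck dual $\uO_X^{n-p}[n]$ has no cohomology in degrees greater than $p-n$, by Proposition \ref{DBfacts}. By local duality $\depth_x\mathcal{D}^p\ge n-p$ at every point $x$. Since $\dim Z\le n-2m-2$, Lemma \ref{depthfacts} gives
\[
\depth_Z\mathcal{D}^p\ge 2m+2-p\ge3.
\]
In particular $\mathcal{D}^p=j_*\Omega^p_{X\setminus Z}=\Omega_X^{[p]}$, and this sheaf has the required depth.
\end{proof}

\part{Smoothable fibres}\label{part2}

In this part we show that the existence of a lifting in a smoothing restricts the singularities of $X$.

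In Section \ref{sections} we restrict a lifting to a general hypersurface. In Section \ref{vanishing} we deduce a vanishing theorem of Akizuki--Nakano type on $X$. Section \ref{crit} contains the proof of Theorem \ref{C}, and Section \ref{isolated} deals with isolated singularities.

\section{Hypersurface sections}\label{sections}

Here we assume that $S$ is a smooth curve, that $\cX$ is closed in $\PP^r\times S$, and that the fibres over $S\setminus\{s\}$ are smooth. We assume that $X$ has pure dimension $n\ge1$ and that $\cF^\bullet$ is an $m$-lifting. After shrinking $S$, all the fibres have pure dimension $n$.

Let $\cH\subset\cX$ be the divisor cut out by a general hypersurface of degree $e\ge1$ in $\PP^r$. We write $h$ for a local equation of $\cH$, and $H$ for its fibre over $s$. By Bertini's theorem, after shrinking $S$ again, $\cH$ is flat over $S$ with smooth fibres over $S\setminus\{s\}$. Moreover $H$ is reduced of pure dimension $n-1$. We define
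\[
\cG^p:=h\cF^p+dh\wedge\cF^{p-1},\qquad\cF^p_\cH:=\cF^p/\cG^p.
\]
The subcomplex $\cG^\bullet$ is a differential ideal which does not depend on the choice of $h$.

\begin{prop}\label{restriction}
The scheme $H$ is pre-$m$-Du Bois and $\cF_\cH^\bullet$ is an $m$-lifting for $\cH\to S$. Near $X$ the sheaves $\cG^p$ are flat over $S$, and for $p\le m$ there are exact sequences
\begin{equation}\label{residue}
0\longrightarrow\tO^p_X(-e)\longrightarrow\cG^p/\fm\cG^p\longrightarrow\tO_H^{p-1}(-e)\longrightarrow0.
\end{equation}
\end{prop}

\begin{proof}
The function $h$ is not a zero divisor on the torsion free sheaf $\tO^p_X$. So, for $p\le m$, the triangle of Proposition \ref{SVVfacts}(1) reads
\[
\uO_H^{p-1}(-e)\longrightarrow\tO^p_X/h\tO^p_X\longrightarrow\uO^p_H\xrightarrow{+1}.
\]
Suppose that $\uO^{p-1}_H$ is a sheaf, which is clear for $p=0$. Then $\uO_H^p$ has no cohomology in positive degrees, and it never has any in negative degrees. By induction $H$ is pre-$m$-Du Bois, and we have exact sequences
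\begin{equation}\label{conormal}
0\longrightarrow\tO_H^{p-1}(-e)\xrightarrow{\ dh\wedge\ }\tO^p_X/h\tO^p_X\longrightarrow\tO^p_H\longrightarrow0.
\end{equation}
Using \eqref{conormal} in degrees $p-1$ and $p$, we find
\[
\cF^p_\cH/\fm\cF^p_\cH=\tO^p_X/(h\tO^p_X+dh\wedge\tO_X^{p-1})=\tO^p_H.
\]
This is condition (3) of Definition \ref{lifting}, and condition (1) is clear. If $\cH\to S$ is smooth at a point, then so is $f$, since $\cH$ is a relative Cartier divisor. Near such a point $\cF^p=\Omega^p_{\cX/S}$, hence $\cF^p_\cH=\Omega^p_{\cH/S}$. This is condition (2).

By Proposition \ref{flat}, both $\cF^p$ and $\cF^p_\cH$ are flat. So $\cG^p$ is flat, and $\cG^p/\fm\cG^p$ is the kernel of $\tO^p_X\to\tO^p_H$. Now \eqref{residue} follows from \eqref{conormal}.
\end{proof}

\section{Vanishing theorem}\label{vanishing}

We first run the argument of Theorem \ref{main} for the pair $(\cX,\cH)$, keeping the notation of the previous section.

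\begin{prop}\label{lefschetz}
We have $H^q(X,\cG^p/\fm\cG^p)=0$ for $p\le m$ and $p+q<n$.
\end{prop}

\begin{proof}
Let $Q_p:=Rf_*\cG^{\le p}$, a perfect complex near $s$. We write $Q_p(t)$ for its derived fibre at a point $t$. Let $k:X\setminus H\hookrightarrow X$ be the inclusion. As in the proof of Theorem \ref{main}, the constant functions define compatible morphisms
\[
k_!\C_{X\setminus H}\longrightarrow(\cG^{\le p}/\fm^N\cG^{\le p})^{an},
\]
and hence maps
\begin{equation}\label{relative}
H^i(X,H;\C)\longrightarrow H^i(Q_p\otimes^L\cO_S/\fm^N)\longrightarrow H^i(Q_p(s)).
\end{equation}

\subsubsection*{Surjectivity.}
We claim that the composite \eqref{relative} is surjective. By \eqref{special}, applied to $X$ and to $H$, the long exact sequence of the pair $(X,H)$ maps to the exact sequence
\[
H^{i-1}(H,\C)/F^{p+1}\to H^i(Q_p(s))\to H^i(X,\C)/F^{p+1}\to H^i(H,\C)/F^{p+1}.
\]
Let $\kappa\in H^i(Q_p(s))$, and let $a\in H^i(X,\C)$ represent its image. Then $a|_H\in F^{p+1}$. Restriction to $H$ is strict for the Hodge filtration \cite{Del}. So we may change $a$ by an element of $F^{p+1}$ to get $a|_H=0$, and then $a$ comes from $H^i(X,H;\C)$. After subtracting the corresponding class, $\kappa$ comes from $H^{i-1}(H,\C)$. Such a class also lies in the image of $H^i(X,H;\C)$, which proves the claim.

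\subsubsection*{Comparison with a smooth fibre.}
By the claim and Lemma \ref{algebra}, the dimension of $H^i(Q_p(t))$ is constant for $t$ near $s$. For $t\ne s$ the complexes $\cF^\bullet$ and $\cF^\bullet_\cH$ restrict to the truncated de Rham complexes of the smooth varieties $\cX_t$ and $\cH_t$. The same argument shows that $H^i(Q_p(t))$ is a quotient of $H^i(\cX_t,\cH_t;\C)$. This group vanishes for $i<n$ by the Lefschetz hyperplane theorem. Therefore
\[
H^i(Q_p(s))=0\qquad\text{for }i<n\text{ and }p\le m.
\]
We conclude with the exact sequence
\[
H^{p+q-1}(Q_{p-1}(s))\longrightarrow H^q(X,\cG^p/\fm\cG^p)\longrightarrow H^{p+q}(Q_p(s)),
\]
in which $Q_{-1}=0$.
\end{proof}

The base $S$ is now arbitrary again.

\begin{theo}\label{nakano}
Let $X$ be pre-$m$-Du Bois of pure dimension $n$. Suppose that some projective smoothing $\cX\subset\PP^r\times S$ of $X$ has an $m$-lifting. Then, for all $p\le m$:
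\begin{enumerate}
\item $H^q(X,\uO^p_X(-e))=0$ for $p+q<n$ and $e\ge1$,
\item $\depth_x\uO^p_X\ge n-p$ for every point $x\in X$.
\end{enumerate}
\end{theo}

\begin{proof}
Choose a smooth pointed curve mapping to $(S,s)$ whose general point has a smooth fibre. By Remark \ref{pullback} we may replace $S$ by this curve, and so place ourselves in the situation of Section \ref{sections}.

We prove (1) by induction on $n$, the case $n=0$ being empty. By Proposition \ref{restriction}, the induction hypothesis applies to $H$. The sequence \eqref{residue} gives an exact sequence
\[
H^{q-1}(H,\tO^{p-1}_H(-e))\longrightarrow H^q(X,\tO^p_X(-e))\longrightarrow H^q(X,\cG^p/\fm\cG^p).
\]
Let $p+q<n$. The first term vanishes by induction, since $(p-1)+(q-1)<n-1$. The last term vanishes by Proposition \ref{lefschetz}. This proves (1), and (2) follows from Lemma \ref{depthfacts}.
\end{proof}

\begin{rema}
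By the proof of Corollary \ref{strict}, Theorem \ref{nakano} applies to every strictly $m$-Du Bois scheme of pure dimension which has a projective smoothing. For $m=0$ it says that such a scheme is Cohen--Macaulay, as shown in \cite{KK}.
\end{rema}

\section{The criterion}\label{crit}

We can now combine the results of the two parts.

\begin{theo}\label{criterion}
Let $m\ge1$, let $X$ be $m$-Du Bois of dimension $n$ with $\codim Z\ge m+3$, and let $f$ be a projective smoothing of $X$. Then statements (1), (2) and (3) of Theorem \ref{C} are equivalent.
\end{theo}

\begin{proof}
Proposition \ref{depththree} shows that (2) implies (1).

Suppose that (1) holds. The sheaves $\Omega^{[p]}_{\cX/S}$ are coherent near $X$ by \eqref{hom}. As in the proof of Theorem \ref{reflexive}, $j_*\Omega_{U/S}^{\le m}$ is then an $m$-lifting. Theorem \ref{nakano} gives (3).

Suppose that (3) holds. By Lemma \ref{depthfacts}, for $p\le m$ we have
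\[
\depth_Z\Omega^{[p]}_X\ge n-p-\dim Z\ge m+3-p\ge3,
\]
which gives (2).
\end{proof}

\section{Isolated singularities}\label{isolated}

Here we translate the depth conditions when $Z$ is finite. The following computation is standard, and closely related ones can be found in \cite{PSV}.

\begin{lemm}\label{localcoh}
Let $x$ be an isolated singular point of a normal variety $X$ of dimension $n$, with link $L_x$. Suppose that $p+k<n$, and that $p\ge1$ or $k\ge2$. Then
\[
H^k_x(\uO^p_X)\simeq\gr^p_FH^{p+k-1}(L_x,\C).
\]
\end{lemm}

\begin{proof}
We use the notation and the statements of Proposition \ref{Steenbrink}. Under our assumption on $p$ and $k$, the left-hand side equals $H^k_x(R\pi_*\Omega^p_Y(\log E)(-E))$. By Grothendieck duality and local duality, this group is the Matlis dual of the stalk at $x$ of $R^{n-k}\pi_*\Omega_Y^{n-p}(\log E)$.

Since $(n-p)+(n-k)>n$, the sheaves $R^q\pi_*\Omega_Y^{n-p}(\log E)(-E)$ vanish for $q\ge n-k$. So this stalk is
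\[
H^{n-k}(E,\Omega_Y^{n-p}(\log E)|_E)=\gr_F^{n-p}H^{2n-p-k}(L_x,\C).
\]
By Poincar\'e duality on $L_x$, its dual is $\gr_F^pH^{p+k-1}(L_x,\C)$.
\end{proof}

\begin{theo}\label{link}
Let $m\ge1$ and let $X$ be $m$-Du Bois of dimension $n\ge m+3$, with isolated singularities. Then $\depth_Z\Omega^{[p]}_X\ge3$ for $1\le p\le m$ if and only if
\begin{equation}\label{linkcond}
\gr^p_FH^{p+1}(L_x,\C)=0\qquad\text{for }1\le p\le m\text{ and }x\in Z.
\end{equation}
If \eqref{linkcond} holds and $X$ has a projective smoothing, then $\gr_F^pH^i(L_x,\C)=0$ for all $x\in Z$, all $p\le m$ and all $0<i\le n-2$.
\end{theo}

\begin{proof}
For $p\le m$ the sheaf $\uO^p_X=\Omega^{[p]}_X$ has depth at least $2$ at $x$. Its depth is at least $3$ exactly when $H^2_x(\uO^p_X)=0$. Since $p+2<n$, Lemma \ref{localcoh} identifies this group with $\gr_F^pH^{p+1}(L_x,\C)$. This proves the first assertion.

For the second one, Theorem \ref{criterion} gives $H^k_x(\uO^p_X)=0$ for $p\le m$ and $p+k<n$. By Lemma \ref{localcoh} we get $\gr^p_FH^i(L_x,\C)=0$ whenever $i>0$ and $p\le i\le n-2$. For $i<p$ this group is always zero.
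\end{proof}

We end with a classical degeneration, which shows that local freeness fails for general $m$-Du Bois fibres.

\begin{exem}\label{flag}
Let $P=\PP^2\times\PP^2\subset\PP^8$ be the variety of $3\times3$ matrices $A$ of rank one. Let $V\subset P$ be the smooth hyperplane section $\operatorname{tr}A=0$. We consider
\[
\cX=\{([A:u],t)\in\PP^9\times\mathbb{A}^1\ :\ \operatorname{rk}A\le1,\ \operatorname{tr}A=tu\}.
\]
This is a flat family over $\mathbb{A}^1$. Its fibre over $t\ne0$ is $P$. Its fibre over $0$ is the projective cone $X$ over $V$, a normal fourfold with one singular point $x$.

Let us check that $X$ is $1$-Du Bois. Let $i>0$ and $e\ge1$. By Bott's formula on $P$, the groups $H^i(P,\Omega^1_P(e))$ and $H^{i+1}(P,\Omega^1_P(e-1))$ vanish. Hence $H^i(V,\Omega^1_P(e)|_V)=0$. Since $V$ is Fano, $H^i(V,\cO_V(e-1))=0$ for all $i>0$ and $e\ge1$. The conormal sequence then gives $H^i(V,\Omega^1_V(e))=0$. By Proposition \ref{SVVfacts}(3), $X$ is pre-$1$-Du Bois. The cone has rational singularities, so $\tO^1_X$ is reflexive by \cite{KS}.

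The group $H^2(L_x,\C)$ is the quotient of $H^2(V,\C)$ by the hyperplane class. It is one-dimensional of type $(1,1)$, so \eqref{linkcond} fails. The Hodge numbers do jump in this family, since
\[
\dim\gr^1_FH^2(X,\C)=1\qquad\text{and}\qquad h^{1,1}(P)=2.
\]
\end{exem}

\appendix
\part{Appendix}

\section{Some notions on Du Bois complexes}

We gather here the definitions and the known results on which the proofs rely.

\subsection{The Du Bois complex}

A reduced scheme $X$ carries a filtered complex $(\uO^\bullet_X,F)$ which resolves $\C_X$ in the analytic topology. Its shifted graded pieces $\uO^p_X$ have coherent cohomology.

\begin{prop}[\cite{DB}, \cite{GNPP}, \cite{HJ}]\label{DBfacts}
Let $X$ be reduced of dimension $n$.
\begin{enumerate}
\item $\mathscr{H}^i\uO^p_X=0$ for $i<0$ and for $i>n-p$.
\item The sheaves $\tO^p_X$ are torsion free. They form a differential graded algebra, functorial in $X$. There are natural morphisms $\Omega^\bullet_X\to\tO_X^\bullet\to\uO^\bullet_X$, which are filtered for the stupid filtration on the first two complexes. On the smooth locus they are filtered quasi-isomorphisms.
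\item If $X$ is proper, then $H^i(X,\C)\to\mathbb{H}^i(X,\uO^\bullet_X/F^{p+1})$ is surjective with kernel $F^{p+1}H^i(X,\C)$.
\end{enumerate}
\end{prop}

In particular, if $X$ is pre-$m$-Du Bois and $p\le m$, then $\tO_X^{\le p}\to\uO^\bullet_X/F^{p+1}$ is a quasi-isomorphism.

\begin{prop}[\cite{DB}, \cite{St83}, \cite{St85}]\label{Steenbrink}
Let $x$ be the only singular point of a normal variety $X$ of dimension $n$. Let $\pi:Y\to X$ be a resolution which is an isomorphism outside $x$, and such that the reduced fibre $E$ over $x$ is a simple normal crossing divisor.
\begin{enumerate}
\item The natural morphism $R\pi_*\Omega^p_Y(\log E)(-E)\to\uO^p_X$ is an isomorphism for $p\ge1$. For $p=0$ its cone is the skyscraper sheaf $\C_x$.
\item $R^q\pi_*\Omega^p_Y(\log E)(-E)=0$ for $p+q>n$.
\item $H^q(E,\Omega^p_Y(\log E)|_E)=\gr^p_FH^{p+q}(L_x,\C)$. The cup product is a perfect pairing of mixed Hodge structures $H^i(L_x)\otimes H^{2n-1-i}(L_x)\to\mathbb{Q}(-n)$.
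\end{enumerate}
\end{prop}

\subsection{Higher Du Bois and higher rational singularities}

We use the definitions of \cite{SVV} only for normal varieties.

\begin{defi}
Let $X$ be a normal variety of dimension $n$ with singular locus $Z$.
\begin{enumerate}
\item $X$ is \emph{$m$-Du Bois} if $\codim Z\ge2m+1$ and $\uO^p_X\simeq\tO^p_X\simeq\Omega^{[p]}_X$ for $p\le m$.
\item $X$ is \emph{$m$-rational} if $\codim Z\ge 2m+2$ and $R\Hom(\uO_X^{n-p},\omega_X^\bullet)[-n]$ is concentrated in degree $0$ for $p\le m$.
\end{enumerate}
\end{defi}

\begin{prop}[\cite{SVV}]\label{SVVfacts}
\leavevmode
\begin{enumerate}
\item Let $H$ be a general member of a base point free linear system on a reduced quasi-projective scheme $X$. The conormal sequences on a hyperresolution induce distinguished triangles
\[
\uO^{p-1}_H(-H)\longrightarrow\uO^p_X\otimes^L\cO_H\longrightarrow\uO^p_H\xrightarrow{+1}.
\]
\item An $m$-rational variety is $m$-Du Bois.
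\item The normal cone $\operatorname{Spec}\bigoplus_{e\ge0}H^0(V,L^e)$ over a smooth projective variety $V$ with an ample line bundle $L$ is pre-$m$-Du Bois if and only if $H^i(V,\Omega^p_V\otimes L^e)=0$ for all $i>0$, $e>0$ and $p\le m$.
\end{enumerate}
\end{prop}

\section{Depth}

For a coherent sheaf $\cE$ on $X$ and a closed subset $Z$, the inequality $\depth_Z\cE\ge d$ means that the local cohomology sheaves $\mathscr{H}^k_Z\cE$ vanish for $k<d$.

\begin{lemm}[\cite{SGA2}]\label{depthfacts}
Let $\cE$ be a coherent sheaf on $X$.
\begin{enumerate}
\item If $\depth_x\cE\ge d$ at every closed point $x\in Z$, then $\depth_Z\cE\ge d-\dim Z$.
\item If $X$ is projective and $H^q(X,\cE(-e))=0$ for all $q<d$ and all large $e$, then $\depth_x\cE\ge d$ at every closed point.
\end{enumerate}
\end{lemm}

\begin{proof}
For a scheme-theoretic point $\eta$ and a closed point $x$ in its closure, we have $\depth_x\cE\le\depth_\eta\cE+\dim\overline{\{\eta\}}$. This gives (1).

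For large $e$, Serre duality and Serre vanishing identify the dual of $H^q(X,\cE(-e))$ with the space of sections of the globally generated sheaf $\mathcal{E}xt^{-q}(\cE,\omega_X^\bullet)(e)$. So these sheaves vanish for $q<d$, and (2) follows by local duality.
\end{proof}

\end{document}
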